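# Quantum search for permutation patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a permutation of length $n$ contains a fixed pattern is the basic algorithmic task of pattern avoidance. Classically, it takes linear time (Guillemot, Marx, SODA 2014). For *monotone* patterns, $\tilde O(\sqrt n)$ quantum queries suffice (Childs, Kothari, Kovacs-Deak, Sundaram, Wang, 2022). For general patterns of length $k$, the best previous bound we know is the generic $O(n^{k/(k+1)})$. We close this gap: the quantum query complexity is $\tilde\Theta(\sqrt n)$ for *every* fixed pattern of length at least two.

Our method also gives, for every fixed pattern:

- a quantum algorithm with running time $n^{1/2+o(1)}$, and
- a deterministic classical algorithm with running time $\tilde O(n)$ and only $O(\log n)$ words of working memory.

We build on the balanced griddings that Berendsohn, Kozma, and Opler (STOC 2024) introduced for optimization with pattern-avoiding input. Our main tool is a variant of these griddings that can be explored locally.

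## 1 Introduction

Excluding a substructure often makes an object sparse, and sparse objects often admit fast algorithms. For permutations, the sparsity comes from a theorem of Marcus and Tardos [MT04]. Guillemot and Marx [GM14] turned it into a decomposition, whose width is now called *twin-width*. Berendsohn, Kozma, and Opler [BKO24] showed that this decomposition, suitably balanced, controls the cost of several unrelated optimization problems. All these constructions start by reading the whole input. In this paper we make the structure available to quantum algorithms that have no time to do so.

> A permutation $\tau=\tau_1\dots\tau_n$ **contains** a pattern $\pi=\pi_1\dots\pi_k$ if some $k$ of its entries, read from left to right, are in the same relative order as $\pi$. These entries form an **occurrence**. If there is no occurrence, $\tau$ **avoids** $\pi$.

**Permutation pattern matching.** The PPM problem asks whether $\tau$ contains $\pi$. It is NP-complete when $\pi$ is part of the input [BBL98], but solvable in time $2^{O(k^2)}n$ [GM14, Fox13]. For a fixed pattern, this is optimal for classical algorithms.

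**Quantum search.** An occurrence is a certificate of size $k$, so the quantum walk of Ambainis finds one with $O(n^{k/(k+1)})$ queries [Amb07, CE05]. This bound is tight for some problems with certificates of size $k$, such as $k$-sum [BŠ13]. Even finding two *equal* entries of a sequence takes $\Omega(n^{2/3})$ queries [AS04].

Monotone patterns are known to be easier. Childs et al. [CKK+22] detect an increasing subsequence of length $k$ with $\sqrt n\,(\log n)^{O(k)}$ queries, and Allcock et al. [ABB+25] give a time-efficient algorithm. Their divide-and-conquer approach uses the fact that a partial increasing subsequence interacts with its continuation through a single value. The two halves of a general pattern can interleave arbitrarily. To our knowledge, the following question has remained open.

*Does the quantum query complexity of PPM approach $n$ as the pattern grows, or does every pattern admit a quadratic speedup?*

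Our main result answers it.

**Theorem 1.1 (informal).** *Every fixed permutation pattern can be detected with $\tilde O(\sqrt n)$ quantum queries. This is optimal up to logarithmic factors.*

**Balanced griddings.** The key idea we take from [BKO24] is that a pattern-avoiding point set can be gridded, at every scale, under two simultaneous constraints. Each row and column has few non-empty cells, and the cells that matter are small. In [BKO24], this supports a recursion over cells that bounds the $k$-server cost. Here, the first constraint limits the number of subproblems, and the second limits the cost of searching each.

The griddings of [BKO24] are built bottom-up from all $n$ points, so we cannot use them directly. We develop a version that is computed top-down and locally. Locality has two further consequences.

**Theorem 1.2 (informal).** *Every fixed pattern can be detected in quantum time $n^{1/2+o(1)}$. It can also be detected classically in time $\tilde O(n)$ with $O(\log n)$ words of working memory.*

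For comparison, the Guillemot–Marx algorithm stores a decomposition of linear size.

**Discussion.** Our input is not assumed to avoid any pattern. Sparsity helps nonetheless, because our analysis needs it only for the inputs that are *rejected*.

Splitting an occurrence into parts that share no row or column is an idea of Guillemot and Marx [GM14]. Newman and Varma [NV24] combine it with the Marcus–Tardos theorem in a classical property tester. A tester may assume that there are many disjoint occurrences, and can thus ignore cells with few points. We must detect even a single occurrence.

On the quantum side, we use the adversary method in a standard way, close to [LL16, BT20, CKK+22]. Our contribution is the combinatorial structure to which it is applied. For monotone patterns, the earlier algorithms have smaller logarithmic factors than ours.

**Structure of the paper.** In § 2 we fix notation and recall two known results. In § 3 we state our theorems and outline the argument. In § 4 we construct the griddings, and in § 5 we describe the class of algorithms that we quantize. The main proofs are in § 6, and open questions are in § 7.

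## 2 Preliminaries

Throughout, $n\ge2$ and $h=\lceil\log_2 n\rceil$. Constants in $O(\cdot)$ may depend on the pattern length $k$ and on the sparsity parameter $c$ defined below. The notation $\tilde O(\cdot)$ also hides a power of $\log n$ that depends on $k$.

**Point sets and griddings.** For $S\subseteq[n]$, let $P_S=\{(i,\tau_i): i\in S\}$. A *$p\times q$ gridding* cuts the plane into $p$ columns and $q$ rows, and hence into $pq$ cells. A point set is *$c$-sparse* if every $p\times q$ gridding has at most $c\cdot\max(p,q)$ non-empty cells. Subsets of a $c$-sparse set are $c$-sparse.

**Füredi–Hajnal limits.** If the non-empty cells of a gridding contain a pattern, then so does the point set. The Marcus–Tardos theorem therefore takes the following form (see also [BKO24]).

**Lemma 2.1** ([MT04]). *For every permutation $\pi$ there is a constant $c_\pi$ such that every $\pi$-avoiding point set is $c_\pi$-sparse.*

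**Quantum queries.** The input is accessed through the oracle $|i,z\rangle\mapsto|i,z\oplus\tau_i\rangle$. Algorithms may err with probability $1/3$. We use the dual adversary bound.

**Theorem 2.2** ([Rei11, LMR+11]). *Let $\Sigma$ be finite, $\mathcal D\subseteq\Sigma^n$, and $f:\mathcal D\to\{0,1\}$. Suppose there are real vectors $u_{x,i}$ and $v_{y,i}$ such that, for all $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$,*

$$\sum_{i:\,x_i\ne y_i}\langle u_{x,i},v_{y,i}\rangle=1,\qquad \sum_i\|u_{x,i}\|^2\le\alpha,\qquad \sum_i\|v_{y,i}\|^2\le\beta .$$

*Then $f$ can be computed with $O(\sqrt{\alpha\beta})$ quantum queries.*

**Scans.** Let $S\subseteq[n]$ and $Q\subseteq[n]^2$. A *scan of $S$ for $Q$* returns the leftmost point of $P_S\cap Q$, or reports that there is none. Its *size* is $|S|$. Our algorithms access the input only through scans.

## 3 Overview of results

### 3.1 Quantum queries

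**Theorem 3.1.** *Let $\pi$ be a permutation of length $k$. Whether an $n$-permutation contains $\pi$ can be decided with $O\big(\sqrt n\,(\log n)^{(k+1)^2/2}\big)$ quantum queries.*

The exponent of $n$ cannot be improved.

**Observation 3.2.** *If $k\ge2$, then $\Omega(\sqrt{n/k})$ quantum queries are necessary.*

*Proof.* By symmetry, assume that $\pi$ is not increasing. Divide the identity permutation into $\lfloor n/k\rfloor$ blocks of length $k$ and a remainder. Given $\lfloor n/k\rfloor$ bits, rearrange the $j$-th block into $\pi$ if the $j$-th bit is one. The result contains $\pi$ exactly if some bit is one. The lower bound for search [BBBV97] now applies. ∎

For the induction we need a more general problem. An *instance* consists of a set $S\subseteq[n]$, a permutation $\sigma$ of length $r\le k$, and sets $Q_1,\dots,Q_r\subseteq[n]^2$, all known to the algorithm. A *solution* is an occurrence of $\sigma$ in $P_S$ whose $i$-th point from the left lies in $Q_i$, for all $i$.

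**Theorem 3.3.** *Fix $k$ and $c$. Suppose we are promised that a given instance has a solution or that $P_S$ is $c$-sparse. Then $O\big(\sqrt n\,(\log n)^{(k+1)^2/2}\big)$ quantum queries suffice to decide whether it has a solution.*

Take $\sigma=\pi$, $Q_i=[n]^2$ and $c\ge c_\pi$. By Lemma 2.1, the promise then holds for every input and every $S$. This gives Theorem 3.1.

**Corollary 3.4.** *With $\tilde O(\sqrt n)$ quantum queries, one can find an occurrence of a fixed pattern if there is one. The same bound holds for deciding membership in any fixed class defined by finitely many forbidden patterns.*

*Proof.* The second claim is immediate. For the first, use binary search to find the shortest prefix that contains $\pi$. Removing its last point makes it $\pi$-avoiding, so the prefix is $(c_\pi+1)$-sparse. Theorem 3.3 thus applies to it with arbitrary sets $Q_i$. Determine the positions of an occurrence one at a time, again by binary search. This takes $O(\log n)$ calls in total, each repeated $O(\log n)$ times to reduce the error. ∎

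**Proof sketch.** Suppose that for every scale $w$ we had a balanced gridding, with $O(n/w)$ columns of width $O(w)$ and with $O(1)$ non-empty cells in each row and column. Follow one point of an occurrence from coarse to fine scales. Initially, all other points are linked to it through shared rows and columns.

At the first scale $w$ where this fails, the occurrence breaks into two parts whose relative position is determined by their cells. The parts can then be found independently among $O(w)$ positions, at cost about $\sqrt w$ by induction on $k$. There are $O(n/w)$ places where this can happen, which suggests a total cost of about $\sqrt{n/w}\cdot\sqrt w=\sqrt n$.

The difficulty lies in finding the griddings. Splitting a crowded row may crowd some columns, splitting those may crowd further rows, and so on. This cascade can travel far.

We stop the cascade after $k$ rounds, and keep all $k+1$ partitions that it produces. Each strip of one partition meets few strips of the preceding one. No bound holds in the opposite direction, but for separating $k$ points none is needed.

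### 3.2 Time and space

Theorem 3.1 counts only queries. At the price of a larger overhead, we can also bound the number of gates.

**Theorem 3.5.** *Every fixed pattern can be detected with $\sqrt n\cdot2^{O(\sqrt{\log n}\,\log\log n)}$ queries and elementary quantum gates.*

**Theorem 3.6.** *Given read-only access to $\tau$, every fixed pattern of length $k$ can be detected deterministically in time $O\big(n(\log n)^{k(k+1)}\big)$, using $O(\log n)$ words of $O(\log n)$ bits.*

### 3.3 Ties and matrices

The input need not be a permutation. Below, an occurrence must still consist of points with pairwise distinct coordinates on both axes.

**Theorem 3.7.** *Theorem 3.1 holds for all sequences in $[M]^n$, with $\log n$ replaced by $\log(nM)$. Whether an $n\times n$ 0-1 matrix contains a fixed permutation pattern can be decided with $\tilde O(n)$ quantum queries to its entries.*

## 4 Locally balanced griddings

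Fix an integer $c\ge1$ and a non-empty set $S\subseteq[n]$. Write $P=P_S$ and $m=|S|$, and let $\bar m$ be the least power of two that is at least $m$. Number the points of $P$ from left to right.

A *vertical strip* is a dyadic subinterval of $[\bar m]$. It contains the points whose numbers lie in it, and its *width* is its length. A *horizontal strip* is a dyadic subinterval of $[2^h]$. It contains the points whose values lie in it. The strips of each direction form a complete binary tree of height at most $h$, and each leaf contains at most one point. Two strips *meet* if they contain a common point of $P$.

### 4.1 The partitions

A *scale* is a number $w\in\{1,2,4,\dots,\bar m\}$. A *level* is a number $j\in\{0,\dots,k\}$. Even levels use vertical strips, and odd levels use horizontal strips.

We define families $\mathcal P^w_j$ by induction on $j$. A strip in the direction of level $j$ is *$(w,j)$-heavy* if

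1. it is vertical and has width greater than $w$, or
2. $j\ge1$ and it meets more than $c$ strips of $\mathcal P^w_{j-1}$.

Let $\mathcal P^w_j$ consist of the maximal strips in this direction that are not $(w,j)$-heavy. Ancestors of heavy strips are heavy, and leaves are never heavy. Hence $\mathcal P_j^w$ partitions its axis. In particular, $\mathcal P_0^w$ consists of all vertical strips of width $w$.

**Lemma 4.1.** *For all levels $j$ and scales $w$:*

(a) *If $w<\bar m$, then $\mathcal P_j^w$ refines $\mathcal P_j^{2w}$.*

(b) *If $P$ is $c$-sparse, then $|\mathcal P_j^w|\le(h+1)^j\,\bar m/w$.*

*Proof.* Both claims are clear for $j=0$, and we proceed by induction on $j$.

For (a), the induction hypothesis shows that a strip meets at least as many members of $\mathcal P_{j-1}^w$ as of $\mathcal P_{j-1}^{2w}$. So every $(2w,j)$-heavy strip is $(w,j)$-heavy.

For (b), let $q=|\mathcal P_{j-1}^w|$, and call a strip *crowded* if it satisfies condition 2. Let $t$ be the number of minimal crowded strips. These are pairwise disjoint. If $t\ge1$, enlarge them to a partition of their axis into $t$ intervals. Together with $\mathcal P_{j-1}^w$, this gives a gridding with more than $ct$ non-empty cells. Sparsity yields $ct<c\max(t,q)$, so $t<q$.

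Every crowded strip is a non-leaf that contains a minimal crowded strip. There are therefore at most $hq$ crowded strips. At most $\bar m/w-1$ strips satisfy condition 1. Finally, the heavy strips are the inner nodes of a binary tree whose leaves form $\mathcal P_j^w$. Thus

$$|\mathcal P_j^w|\le \bar m/w+hq\le(h+1)^j\,\bar m/w. \qquad ∎$$

### 4.2 Windows

A *window* is a pair $(w,I)$ with $I\in\mathcal P_k^w$. Its *zones* are $Z_k=\{I\}$ and, for $j=k,\dots,1$,

$$Z_{j-1}=\{K\in\mathcal P_{j-1}^w : K\text{ meets some strip of }Z_j\}.$$

No member of $\mathcal P_j^w$ is $(w,j)$-heavy, so $|Z_j|\le c^{k-j}$. This holds whether or not $P$ is sparse.

Let $V_j$ be the set of points in the strips of $Z_j$. Each point of $V_j$ lies in some strip of $\mathcal P_{j-1}^w$, and that strip belongs to $Z_{j-1}$. Hence

$$V_k\subseteq V_{k-1}\subseteq\dots\subseteq V_0 .$$

The *support* $U\subseteq S$ of the window is the set of positions of the points in $V_0$. It is determined by $Z_0$, and $|U|\le c^kw$. The *grid* $\Gamma$ of the window is the gridding formed by the boundaries of all strips in its zones. It has $O(1)$ cells.

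We say that a window is *known* if its zones have been computed. At scale $\bar m$, each partition consists of a single strip. The resulting *root window* has support $S$ and is known without any queries.

The next lemma is the reason why $k$ levels are enough.

**Lemma 4.2.** *Let $(w,I)$ be a window, and let $X\subseteq P$ be a set of at most $k$ points, one of which lies in $I$. Then either $X\subseteq V_0$, or there is a non-empty set $A\subsetneq X$ such that no row or column of $\Gamma$ contains points of both $A$ and $X\setminus A$.*

*Proof.* Suppose $X\not\subseteq V_0$. The $k+1$ sets $X\cap V_k\subseteq\dots\subseteq X\cap V_0$ then have sizes between $1$ and $k-1$. Two consecutive ones coincide, say $A=X\cap V_j=X\cap V_{j-1}$.

Each point of $A$ lies in a strip of $Z_j$ and in a strip of $Z_{j-1}$. One of these strips is vertical and the other is horizontal. Neither contains a point of $X\setminus A$, and the boundaries of both are lines of $\Gamma$. ∎

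We now show that a window contains all the information needed to refine it.

**Lemma 4.3.** *Let $(2w,I)$ be a known window with zones $Z_0,\dots,Z_k$ and support $U$.*

(a) *Let $K$ be a descendant of a strip of $Z_j$, possibly that strip itself. With $O(h^j)$ scans of $U$, we can decide whether $K$ is $(w,j)$-heavy. If it is not, and $j\ge1$, we also obtain the strips of $\mathcal P_{j-1}^w$ that meet $K$.*

(b) *If $I'\in\mathcal P_k^w$ and $I'\subseteq I$, then the window $(w,I')$ can be computed with $O(h^k)$ scans of $U$.*

*Proof.* We prove (a) by induction on $j$. Condition 1 requires no queries, which settles the case $j=0$.

Let $j\ge1$. We maintain a list of strips of $\mathcal P_{j-1}^w$ that meet $K$, initially empty. Scan $U$ for a point of $K$ outside all listed strips. All points of $K$ lie in $V_j\subseteq V_0$, so if the scan fails, the list is complete.

Otherwise, the scan returns a point $p\in V_j\subseteq V_{j-1}$. Let $K^*\in Z_{j-1}$ be the strip that contains $p$. By Lemma 4.1(a), the strip of $\mathcal P_{j-1}^w$ containing $p$ lies inside $K^*$. It is the largest strip inside $K^*$ that contains $p$ and is not $(w,j-1)$-heavy. We find it with at most $h+1$ recursive tests, add it to the list, and repeat. If the list reaches length $c+1$, we stop and report that $K$ is heavy.

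The number $s_j$ of scans satisfies $s_0=0$ and $s_j\le(c+1)\big(1+(h+1)s_{j-1}\big)$. Thus $s_j\in O(h^j)$.

For (b), let $Z'_0,\dots,Z'_k$ be the zones of $(w,I')$. We claim that each strip of $Z'_j$ lies inside a strip of $Z_j$. This holds for $j=k$. Assume it holds for $j$, and let $K\in Z'_{j-1}$. Then $K$ contains a point $p$ of a strip of $Z'_j$, and so $p\in V_j$. The strip of $\mathcal P_{j-1}^{2w}$ that contains $K$ also contains $p$, and therefore belongs to $Z_{j-1}$. This proves the claim.

Consequently, (a) applies to every strip in the new zones. We obtain $Z'_{k-1},\dots,Z'_0$ in turn, with $O(1)$ applications in total. ∎

## 5 Scan programs

A *scan program* is a finite rooted tree whose leaves are labelled *accept* or *reject*. Each inner node is an OR node, an AND node, or a scan node. A scan node specifies a scan and has one child for each possible outcome.

Given an input, keep at each scan node only the child of the actual outcome. What remains is the *active tree*. It is an AND-OR formula, and its value is the output of the program. The *work* of the input is the total size of the scans in its active tree.

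An accepted input has a *proof*. This is a subtree of the active tree that contains the root, one child of each of its OR nodes, all children of its other nodes, and only accepting leaves. Dually, a rejected input has a *refutation*, which contains one child of each of its AND nodes, all children of its other nodes, and only rejecting leaves.

The following lemma combines the decision-tree construction of [LL16, BT20] with the usual treatment of AND and OR in the adversary method. We include the short proof.

**Lemma 5.1.** *Suppose a scan program computes $f:\mathcal D\to\{0,1\}$. Suppose also that every accepted input in $\mathcal D$ has a proof with at most $L$ scans, and that every rejected input in $\mathcal D$ has work at most $W$. Then $f$ can be computed with $O(\sqrt{LW})$ quantum queries.*

*Proof.* We may omit scans of size zero. Fix a proof with at most $L$ scans for each accepted input $x$, and a refutation for each rejected input $y$.

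For every scan node $z$, take two unit vectors $e_z,e_z'$, with all these vectors pairwise orthogonal. Let $S_z$ be the set scanned at $z$, and let $s_z=|S_z|$. Let $t_z(x)$ be the position returned on input $x$, or $\infty$ if the scan fails. For $i\in S_z$, put

$$
u^z_{x,i}=\begin{cases}e_z/\sqrt{s_z}& i<t_z(x),\\ e'_z& i=t_z(x),\end{cases}
\qquad
v^z_{y,i}=\begin{cases}e'_z& i<t_z(y),\\ \sqrt{s_z}\,e_z+e'_z& i=t_z(y).\end{cases}
$$

In all other cases these vectors are zero. Let $u_{x,i}$ be the sum of $u^z_{x,i}$ over the scan nodes in the proof of $x$. Let $v_{y,i}$ be the sum of $v^z_{y,i}$ over the scan nodes in the refutation of $y$. Then

$$\sum_i\|u_{x,i}\|^2\le2L,\qquad\sum_i\|v_{y,i}\|^2\le2W.$$

The product $\langle u^z_{x,i},v^z_{y,i}\rangle$ equals one if $i=\min(t_z(x),t_z(y))<\infty$, and zero otherwise. At this position, $x_i\ne y_i$ holds exactly if the scan has different outcomes on $x$ and $y$. Hence $\sum_{i:x_i\ne y_i}\langle u_{x,i},v_{y,i}\rangle$ counts the scan nodes that are common to the proof and the refutation and have different outcomes.

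There is exactly one such node. Indeed, a common OR or AND node has exactly one common child. A common scan node has one common child if the outcomes agree, and none otherwise. No leaf is common. The common nodes thus form a path that ends at the unique scan with different outcomes. Theorem 2.2 completes the proof. ∎

## 6 Pattern matching

### 6.1 The query bound

In this subsection we prove Theorem 3.3. We may assume that $c$ is a positive integer.

Consider an instance $(S,\sigma,Q_1,\dots,Q_r)$ and a gridding $\Gamma$. A *split* consists of a non-empty set $A\subsetneq[r]$ and cells $C_1,\dots,C_r$ of $\Gamma$ with the following property. For all $a\in A$ and $b\notin A$, the cells $C_a$ and $C_b$ lie in different rows and different columns, in the same relative position as the points $(a,\sigma_a)$ and $(b,\sigma_b)$.

Given a set $U\subseteq S$, a split defines two smaller instances on $U$. The first asks for the subpattern of $\sigma$ indexed by $A$, with the sets $Q_a\cap C_a$. The second is defined likewise for $[r]\setminus A$. The grid of a window has $O(1)$ splits.

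The following procedures describe a scan program. Each call of Match builds the partitions of § 4 afresh for its own set $S$.

```
Match(S, σ, Q_1, ..., Q_r)
    if S is empty: reject
    if r = 1: scan S for Q_1, and accept iff a point is found
    otherwise: return Explore(root window of S)

Explore(w, I)                    // the window is known and has support U
    if w = 1: read the points of U, and accept iff they contain a solution
    otherwise: return Descend(w, I, I)

Descend(w, I, K)                 // U is the support of (w, I)
    if K is (w/2, k)-heavy:                          // Lemma 4.3(a)
        return the OR of Descend(w, I, K') over both halves K' of K
    compute the window (w/2, K) and its grid Γ       // Lemma 4.3(b)
    return the OR of
        Explore(w/2, K), and
        for each split of Γ, the AND of Match on its two instances on U
```

Reading a point is a scan of size one. By Lemma 4.1(a), the strips $K$ that fail the heaviness test are exactly the members of $\mathcal P_k^{w/2}$ inside $I$. So every window is explored exactly once.

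**Lemma 6.1.** *On every input, Match accepts if and only if the instance has a solution.*

*Proof.* We use induction on $r$. The case $r=1$ is clear, so let $r\ge2$.

If the program accepts at scale one, it has read a solution. If it accepts through a split, both smaller instances have solutions. The cells force the correct relative order between the two, so their union solves the original instance.

Conversely, let $X$ be a solution, and fix $p\in X$. For every scale $w$, let $I_w\in\mathcal P_k^w$ be the strip containing $p$. The call Explore$(w,I_w)$ is reached from the root through OR nodes and scans only. If the support of $(1,I_1)$ contains all positions of $X$, the program accepts.

Otherwise, take the largest $w$ for which the support of $(w,I_w)$ misses a position of $X$. Then $w<\bar m$, and the support $U$ of $(2w,I_{2w})$ contains all positions of $X$. By Lemma 4.2, the grid of $(w,I_w)$ separates $X$ into two non-empty parts that share no row or column. These parts, with the cells containing their points, form a split. Both of its instances on $U$ have solutions, so the program accepts. ∎

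**Lemma 6.2.** *On every accepted input, a proof has $O(h^{k+1})$ scans.*

*Proof.* Within one call of Match, a proof follows a single chain of calls of Descend. Each of these either halves $K$ or halves the scale, so there are at most $2h$ of them. Each makes $O(h^k)$ scans by Lemma 4.3.

The chain ends either with $O(1)$ scans at scale one, or with two calls of Match whose pattern lengths sum to $r$. A proof thus involves at most $2r-1$ calls of Match in total. ∎

**Lemma 6.3.** *If $P_S$ is $c$-sparse, then the work of Match is $O\big(h^{(k+1)r}\,m\big)$, where $m=|S|$.*

*Proof.* We use induction on $r$. For $r=1$, the work is $m$.

Let $r\ge2$, and fix a scale $w\ge2$. The strips $K$ for which Descend is called at this scale are distinct. Each is $(w/2,k)$-heavy or belongs to $\mathcal P_k^{w/2}$. By Lemma 4.1(b), there are fewer than $2|\mathcal P_k^{w/2}|\in O(h^km/w)$ of them.

Each such call makes $O(h^k)$ scans of size $O(w)$. It also makes $O(1)$ calls of Match, on $c$-sparse sets of size $O(w)$ and with patterns of length at most $r-1$. The work at scale $w$ is therefore

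$$O\!\left(\frac{h^km}{w}\right)\cdot O\!\left(h^kw+h^{(k+1)(r-1)}w\right)\subseteq O\!\left(h^{k+(k+1)(r-1)}\,m\right).$$

There are at most $h$ such scales. The calls of Explore at scale one add $O(h^km)$. Summing gives the claim. ∎

*Proof of Theorem 3.3.* Let $\mathcal D$ be the set of inputs that satisfy the promise. For each rejected input in $\mathcal D$, the set $P_S$ is $c$-sparse. By Lemmas 6.1–6.3, we can apply Lemma 5.1 with $L\in O(h^{k+1})$ and $W\in O(h^{k(k+1)}n)$. This gives $O\big(\sqrt n\,h^{(k+1)^2/2}\big)$ queries. ∎

### 6.2 Time and space

In this subsection, $c$ is an integer with $c\ge\max(1,c_\pi)$, and the initial call asks for $\pi$ in all of $\tau$.

*Proof of Theorem 3.6.* Evaluate the active tree depth-first. The recursion of Match has depth at most $k$. Hence every set $S$ is a union of $O(1)$ intervals, and every $Q_i$ is a rectangle. A stack frame thus takes $O(1)$ words, and the stack has depth $O(h)$.

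A scan takes constant time per position, and each call of Descend takes $O(h^k)$ further steps. The count in Lemma 6.3 therefore bounds the running time on $\pi$-avoiding inputs by $O(h^{k(k+1)}n)$. If this bound is exceeded, the input must contain $\pi$, so we stop and accept. ∎

*Proof of Theorem 3.5.* Let $B=2^{\lceil\sqrt h\rceil}$. We modify Match so that it restarts after $\log_2B$ scales. If $r=1$, perform the scan. If $|S|\le B$, use brute force. Otherwise, proceed as follows.

1. Compute all windows of scale at least $\bar m/B$, using Lemma 4.3. If their number at some scale exceeds the bound of Lemma 4.1(b), stop and accept. Otherwise, there are $O(h^kB)$ windows.
2. Evaluate all splits of these windows one after another, as in Descend, using the modified procedure. Accept if one of them succeeds.
3. Search the windows of scale $\bar m/B$ for one on whose support the modified procedure accepts, with the same $\sigma$ and $Q_i$. Accept if there is one.

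The argument of Lemma 6.1, stopped at scale $\bar m/B$, shows that every instance with a solution is accepted. If $\tau$ avoids $\pi$, then step 1 never accepts, so only instances with a solution are accepted. The initial call is therefore correct.

Implement scans by quantum minimum finding [DH96], and step 3 by Grover search [Gro96]. Repeat each subroutine $O(\log n)$ times, so that its error is polynomially small. The sets $S$ and $Q_i$ have descriptions of polylogarithmic size. A lookup in the list of windows, even in superposition, takes $\tilde O(B)$ gates.

Let $T_r(m)$ be the cost for patterns of length at most $r$ and sets of size at most $m$. For some $\varphi\in h^{O(1)}$, we have $T_1(m)\le\varphi\sqrt m$, and $T_r(m)\le\varphi B^k$ for $m\le B$. In the remaining cases,

$$T_r(m)\le\varphi B^2\big(\sqrt m+T_{r-1}(m)\big)+\varphi\sqrt B\;T_r(2c^km/B).$$

Divide by $\sqrt m$. The coefficient of the last term becomes $O(\varphi)$, and for large $n$ the recursion in $m$ has depth $O(\sqrt h)$. Induction on $r$ gives

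$$T_k(n)/\sqrt n\le B^{O(1)}\varphi^{O(\sqrt h)}=2^{O(\sqrt h\log h)}. \qquad ∎$$

### 6.3 Ties and matrices

*Proof of Theorem 3.7.* View the input as a point set $P$. For a matrix, list its $n^2$ entries column by column, each from bottom to top. Positions with entry zero hold no point and are ignored by all scans. One extra scan rejects a set $S$ that holds no points.

Break ties so that points with a common coordinate become increasing. The resulting set $P'$ has distinct coordinates, and its values lie in a range of size $nM$ for sequences and $n^2$ for matrices. We let $h$ be the logarithm of this size, rounded up.

Let $\rho$ be obtained from $\pi$ by replacing each entry with a decreasing pair. As noted in [BKO24], if $P$ avoids $\pi$, then $P'$ avoids $\rho$. Indeed, the upper-left points of the pairs in an occurrence of $\rho$ form an occurrence of $\pi$ in $P$. We therefore build the windows for $P'$, with $c\ge c_\rho$.

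When forming splits, replace each line of $\Gamma$ by the two lines that bound an original row or column that it cuts or touches. If the old line separates two points whose original coordinates on that axis differ, then so does one of the new lines. Thus Lemma 4.2 remains valid for occurrences in $P$, and splits certify strict inequalities in $P$. The number of splits is still $O(1)$, and the rest of § 6.1 is unchanged. ∎

## 7 Open questions

**Quantum complexity**

- Our bounds differ by a factor of $(\log n)^{O(k^2)}$. Must the exponent of the logarithm grow with $k$? Does some pattern require $\omega(\sqrt n)$ queries?
- Can the running time in Theorem 3.5 be reduced to $\tilde O(\sqrt n)$?

**Further questions**

- Every first-order property of words has quantum query complexity $\tilde O(\sqrt n)$ [AGS19]. Is the same true for first-order properties of pattern-avoiding permutations?
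- Can every fixed pattern be detected classically in near-linear time with $O(1)$ words of working memory?
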